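\documentclass[10pt, leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\def\dif{\partial}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\lr#1{\langle{#1}\rangle}
\def\bv{{\bf v}}
\def\by{{\bf y}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}

\begin{document}

\title{An elementary proof of Ivrii's conjecture for time dependent coefficients and for two independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nishitani proved Ivrii's conjecture for operators with time dependent coefficients, and for third order operators in two independent variables with analytic principal part, by diagonalizing the B\'ezout symmetrizer. We give short proofs of both theorems, the second for any order and $C^{\infty}$ coefficients. Glaeser's inequality reduces the energy estimate to a lower bound for the symmetrizer, and this bound follows from the convexity in time of two explicit functions. No diagonalization of the symmetrizer, preparation theorem or pseudodifferential calculus is needed.
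\end{abstract}

\smallskip
{\footnotesize Keywords: B\'ezout matrix, effective hyperbolicity, triple characteristic, Glaeser's inequality, Cauchy problem.}

\smallskip
{\footnotesize Mathematics Subject Classification: Primary 35L30, Secondary 35G10}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We study, for $t\geq 0$ and $x\in\R^n$, the Cauchy problem
\begin{equation}
\label{eq:CP}
\left\{\begin{array}{l}
Pu=D_t^mu+\sum_{j<m,\ j+|\alpha|\leq m}a_{j,\alpha}(t,x)D_x^{\alpha}D_t^ju=0,\\[6pt]
D_t^ju(0,x)=u_j(x),\quad 0\leq j<m,
\end{array}\right.
\end{equation}
where $D=-i\dif$ and the coefficients are $C^{\infty}$. Those of order $m$ are real and the others may be complex. The principal symbol $p(t,x,\tau,\xi)$ is always {\it hyperbolic for $t\geq 0$}, meaning that its roots $\tau_1,\ldots,\tau_m$ are real there for all real $\xi$. They need not be real for $t<0$.

Ivrii conjectured that \eqref{eq:CP} is $C^{\infty}$ well-posed for all lower order terms as soon as the critical points of $p$ are effectively hyperbolic (the definition and the history are recalled in Section \ref{sec:t}). The main results of Nishitani's paper \cite{N1} establish this in two cases: when the coefficients depend only on $t$ \cite[Theorem 4.1]{N1}, and when $n=1$, $m=3$ and $p$ is analytic \cite[Theorem 5.1]{N1}. He then settled the general case in \cite{N2}, using the Weyl calculus. Both papers diagonalize the B\'ezout matrix $S$ of a cubic symbol and its $\tau$ derivative, and estimate the eigenvalues, the eigenvectors and their derivatives. Both bound the discriminant from below by applying a preparation theorem and examining the possible positions of its complex zeros.

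Our purpose is to prove the two theorems of \cite{N1} by simpler means. We use two observations. The first is that, for $0<\phi\leq t$,
\begin{equation}
\label{eq:idea}
S\geq c\,\phi^2I\quad\Longrightarrow\quad |\lr{(\dif_tS)v,v}|\leq C\phi^{-1}\lr{Sv,v}.
\end{equation}
This is Glaeser's inequality \cite{G} for the nonnegative function $t\mapsto\lr{Sv,v}$. The same lower bound controls all lower order terms, so the eigenvectors of $S$ play no role. By Lagrange interpolation the lower bound holds if $|\dif_{\tau}p|\geq c\,\phi$ at the roots.

The second observation gives this last inequality. At an effectively hyperbolic triple root the relevant factor of $p$ is $\tau^3-3a\tau-2b$ with $\dif_ta>0$. Its discriminant is $108(a^{3/2}+b)(a^{3/2}-b)$, and both factors are {\it convex in $t$}, with second derivative of size $a^{-1/2}$. It follows in a few lines that one can take $\phi=\min\{t,|t-\psi|\}$, where $\psi$ is a smooth function of the remaining variables.

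The statements proved here are due to Nishitani, and so is the form of the discriminant bound (\cite[Proposition 4.1]{N1}, \cite[Proposition 3.1]{N2}). Our contribution is their proof, which uses no result of \cite{N1,N2}. Several of the tools are familiar. For the B\'ezout symmetrizer see \cite{J,N3}. Glaeser's inequality was applied to weakly hyperbolic equations by Oleinik \cite{O}. Energies regularized by a frequency dependent term go back to \cite{CJS,DS}, and for $m=2$ our Section \ref{sec:t:energy} is close to \cite{CIO}. In Section \ref{sec:x} we borrow from \cite{N0,N1} the use of opposite powers of $|t-\psi(x)|$ on the two sides of a curve, we approximate by Nuij's method \cite{Nu} as in \cite{ST}, and we separate the roots by a differential version of Taylor's decoupling \cite{T}.

Section \ref{sec:S} contains three lemmas on hyperbolic polynomials and their symmetrizers, and Section \ref{sec:key} the lower bound for $|\dif_{\tau}p|$. The time dependent case is proved in Section \ref{sec:t} with a single energy for the whole operator of order $m$. Section \ref{sec:x} treats two independent variables, for any $m$ and without analyticity.

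%%%%%%%%%%%%%%%%%%%%
\section{The B\'ezout symmetrizer}
\label{sec:S}

\subsection{Lower bound}

Let $p(\tau)=\prod_{j=1}^m(\tau-\tau_j)$ with real $\tau_j$, and put $p_j=p/(\tau-\tau_j)$. For a polynomial $g=\sum_{k<m}g_k\tau^k$ and $v=(v_0,\ldots,v_{m-1})\in\C^m$ write $g[v]=\sum g_kv_k$. The companion matrix $A$ of $p$ is characterized by
\begin{equation}
\label{eq:A}
g[Av]=(\tau g\bmod p)[v].
\end{equation}
Since $\tau p_j=p+\tau_jp_j$ we have $p_j[Av]=\tau_jp_j[v]$. The B\'ezout matrix $S$ is defined by the first of the following identities, and the second is a consequence:
\begin{equation}
\label{eq:S}
\lr{Sv,w}=\sum_jp_j[v]\,\overline{p_j[w]},\qquad
\lr{SAv,w}=\sum_j\tau_j\,p_j[v]\,\overline{p_j[w]}.
\end{equation}
Thus $S\geq 0$ and $SA$ is symmetric. The entries of $S$ are symmetric polynomials in the roots, hence polynomials in the coefficients of $p$.

\begin{lem}
\label{lem:lag}
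If the roots are simple and $\deg g<m$, then
\begin{equation}
\label{eq:lag}
|g[v]|\leq \sqrt{m}\,\max_j\Big|\frac{g(\tau_j)}{p'(\tau_j)}\Big|\,\lr{Sv,v}^{1/2}.
\end{equation}
In all cases $\min_j|p'(\tau_j)|\,|v|\leq C\lr{Sv,v}^{1/2}$, where $C$ depends only on $m$ and a bound for the roots.
\end{lem}
\begin{proof}
Lagrange's formula $g=\sum_j(g(\tau_j)/p'(\tau_j))p_j$ gives \eqref{eq:lag}. The second assertion is trivial if there is a multiple root. Otherwise take $g=1,\tau,\ldots,\tau^{m-1}$.
\end{proof}

\subsection{Dependence on a parameter}

\begin{lem}
\label{lem:gla}
Let $H(y)\geq 0$ be a Hermitian matrix of class $C^2$ on $[y_0-s,y_0+s]$, with $\|H''\|\leq K$. Then
\[
|\lr{H'(y_0)v,v}|\leq s^{-1}\lr{H(y_0)v,v}+Ks|v|^2.
\]
\end{lem}
\begin{proof}
By Taylor's formula, $0\leq H(y_0\pm s)\leq H(y_0)\pm sH'(y_0)+Ks^2I$.
\end{proof}
Taking $s=\phi$ gives \eqref{eq:idea}. From now on variables used as subscripts denote partial derivatives.

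\begin{lem}
\label{lem:mult}
Let $p(y,\tau)$ be a monic polynomial in $\tau$ with smooth coefficients and only real roots for all $y$ near $y_0\in\R$. Then $p_y=0$ at every multiple root of $p(y_0,\cdot)$.
\end{lem}
\begin{proof}
Let $\tau_0$ have multiplicity $\mu\geq 2$. As $s\downarrow 0$,
\[
s^{-\mu}p(y_0\pm s^{\mu},\tau_0+sz)\longrightarrow cz^{\mu}\pm p_y(y_0,\tau_0),\qquad c\neq 0,
\]
locally uniformly in $z\in\C$. By Hurwitz's theorem both limits have only real zeros. This forces $p_y(y_0,\tau_0)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Key proposition}
\label{sec:key}

Let $p(t,y,\tau)$ be a monic polynomial in $\tau$ with real smooth coefficients near $(0,y_0)\in\R\times\R^d$, hyperbolic for $t\geq 0$. Let $\sigma_1,\ldots,\sigma_r$ be the distinct roots of $p(0,y_0,\cdot)$, with multiplicities $m_{\nu}$. By the implicit function theorem there is a factorization near $(0,y_0)$
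\begin{equation}
\label{eq:fac}
p=q^{(1)}\cdots q^{(r)},\qquad q^{(\nu)}(0,y_0,\tau)=(\tau-\sigma_{\nu})^{m_{\nu}},
\end{equation}
into monic polynomials with real smooth coefficients. We shall see that effective hyperbolicity implies
\begin{equation}
\label{eq:E}
(p_t,p_{\tau})\neq(0,0)\quad\text{or}\quad p_{t\tau}^2-p_{tt}p_{\tau\tau}>0\qquad\text{at }(0,y_0,\sigma_{\nu}).
\end{equation}
In words, this zero of $p(\cdot,y_0,\cdot)$ is a regular point or a nondegenerate saddle. The property is preserved by smooth changes of the variables $(t,\tau)$ and by multiplication by a nonvanishing function.

\begin{prop}
\label{pro:key}
Assume \eqref{eq:E} and let $q=q^{(\nu)}$. There are $c>0$ and a smooth real function $\psi(y)$ with $\psi(y_0)=0$ such that, for $(t,y)$ near $(0,y_0)$ and $t\geq 0$, every root $\tau$ of $q(t,y,\cdot)$ satisfies
\begin{equation}
\label{eq:key}
|q_{\tau}(t,y,\tau)|\geq c\,\phi,\qquad \phi=\min\{t,|t-\psi(y)|\}.
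\end{equation}
The same bound holds for $p_{\tau}$ at these roots.
\end{prop}

\begin{lem}
\label{lem:conv}
If $f\geq 0$, $f'\neq 0$ and $f''\geq\gamma>0$ throughout $(t-s,t+s)$, then $f(t)\geq\gamma s^2/2$.
\end{lem}
\begin{proof}
By symmetry assume $f'>0$. Taylor's formula at $t-s'$, with $0<s'<s$, gives $f(t)\geq\gamma s'^2/2$. Let $s'\uparrow s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
Since $p/q\neq 0$ near $(0,y_0,\sigma_{\nu})$, condition \eqref{eq:E} holds for $q$, and the last assertion follows from \eqref{eq:key}. Put $\mu=m_{\nu}$. The case $\mu=1$ is trivial. For $\mu\geq 2$, translate $\tau$ by the mean of the roots of $q$, which is a smooth function. Then
\[
q=\tau^{\mu}+c_2\tau^{\mu-2}+\cdots+c_{\mu}.
\]
For $y=y_0$ and $t\geq 0$ we have $\sum\tau_j^2=-2c_2=O(t)$, so $c_k=O(t^{k/2})$. If $\mu\geq 3$, then $q_t=q_{\tau}=q_{\tau\tau}=0$ at $(0,y_0,0)$, and \eqref{eq:E} says that $\dif_tc_{\mu-1}(0,y_0)\neq 0$. This forces $\mu=3$. In the two cases below we may assume $\phi>0$, and we note that
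\begin{equation}
\label{eq:I}
J=(t-\phi,t+\phi)\subset(0,2t)\setminus\{\psi(y)\}.
\end{equation}

{\it The case $\mu=2$.} Here $q=\tau^2-a$, with $a\geq 0$ for $t\geq 0$, and $q_{\tau}^2=4a$ at the roots. If $a_t(0,y_0)\neq 0$, then $a_t>0$ nearby, so $a\geq ct$ and we take $\psi=0$. Otherwise $a_{tt}(0,y_0)>0$ by \eqref{eq:E}, and $a_t=0$ defines a smooth graph $t=\psi(y)$. Lemma \ref{lem:conv} on $J$ gives $a\geq c\phi^2$.

{\it The case $\mu=3$.} Write $q=\tau^3-3a\tau-2b$. Hyperbolicity means that $a\geq 0$ and
\[
f_{\pm}=a^{3/2}\pm b\geq 0\qquad(t\geq 0).
\]
At $(0,y_0)$ we have $a=b_t=0$ and $a_t>0$. Hence $a\geq ct$ nearby and, for $t>0$,
\[
\dif_t^2f_{\pm}=\tfrac34a_t^2\,a^{-1/2}+O(1)\geq c\,a^{-1/2},\qquad
\dif_tf_+\,\dif_tf_-=\tfrac94a\,a_t^2-b_t^2.
\]
The last expression is smooth in a full neighborhood of $(0,y_0)$. At that point it vanishes and has $t$ derivative $\frac94a_t^3>0$. Let $t=\psi(y)$ be its zero set. By \eqref{eq:I}, on $J$ we have $\dif_tf_{\pm}\neq 0$ and $a\leq a(t,y)+Ct\leq C'a(t,y)$. So Lemma \ref{lem:conv} gives $f_{\pm}\geq c\,a^{-1/2}\phi^2$ at $(t,y)$. One of $f_{\pm}$ is at least $a^{3/2}$, and therefore
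\[
q_{\tau}(\tau_1)^2(\tau_2-\tau_3)^2=\prod_{j<k}(\tau_j-\tau_k)^2=108f_+f_-\geq c\,a\,\phi^2.
\]
Since $(\tau_2-\tau_3)^2\leq 2\sum\tau_j^2=12a$ and the numbering of the roots is arbitrary, \eqref{eq:key} follows.
\end{proof}

\begin{remark}\rm
For $q=\tau^3-(t+y^2)\tau-ty$ (compare the example in \cite[Section 1]{N2}) the construction gives $\psi=2y^2$. The discriminant is $(t-2y^2)^2(4t+y^2)$, so $q$ does have double roots on $t=\psi(y)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{Effectively hyperbolic operators with time dependent coefficients}
\label{sec:t}

A {\it critical point} of $p(t,x,\tau,\xi)$ is a point where $dp=0$. The Hamilton map $F_p$ at such a point is the Jacobian matrix of $(p_{\tau},p_{\xi},-p_t,-p_x)$ with respect to $(t,x,\tau,\xi)$. The point is {\it effectively hyperbolic} if $F_p$ has a nonzero real eigenvalue. Ivrii and Petkov \cite{IP} showed that this property is necessary for well-posedness with arbitrary lower order terms. Ivrii \cite{I} proved its sufficiency under a factorization hypothesis on $p$, which he conjectured to be superfluous. For double characteristics this was confirmed through work of Melrose, Iwasaki and Nishitani (see \cite{N2} for references). Special classes with triple characteristics were treated in \cite{BBP,NP} before the following result, which is \cite[Theorem 4.1]{N1}.

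\begin{theorem}
\label{thm:t}
Let the coefficients of $P$ depend only on $t$. Suppose that $p$ is smooth on $(-T_0,T)$, where $T_0,T>0$, and hyperbolic for $0\leq t<T$. Suppose also that all critical points $(0,\tau,\xi)$ with $\xi\neq 0$ are effectively hyperbolic. Then there is $\delta>0$, depending only on $p$, with the following property. For all lower order coefficients smooth near $[0,\delta]$ and all $u_j\in C^{\infty}(\R^n)$, problem \eqref{eq:CP} has a unique solution $u\in C^{\infty}([0,\delta]\times\R^n)$.
\end{theorem}

\subsection{Lower bound of the symmetrizer}

We apply Section \ref{sec:key} with $y=\xi$ and $|y_0|=1$. If $p=p_t=p_{\tau}=0$ at a point with $t=0$, then $p_{\xi}=0$ by Lemma \ref{lem:mult}, so the point is critical. The $x$ columns and the $\xi$ rows of $F_p$ vanish, whence
\begin{equation}
\label{eq:det}
\det(\lambda-F_p)=\lambda^{2n}\big(\lambda^2-p_{t\tau}^2+p_{tt}p_{\tau\tau}\big).
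\end{equation}
Thus \eqref{eq:E} holds at every root.

Let $A(t,\omega)$ and $S(t,\omega)$ be the companion and B\'ezout matrices of $p(t,\cdot,\omega)$. By Proposition \ref{pro:key}, Lemma \ref{lem:lag} and the compactness of the unit sphere, there are $c>0$ and $0<\delta<\min\{1,T/2\}$ such that
\begin{equation}
\label{eq:low}
S(t,\omega)\geq c\,{\rm dist}(t,Z(\omega))^2I,\qquad 0\leq t\leq\delta,\quad |\omega|=1.
\end{equation}
Here $Z(\omega)=\{0,\psi_1(\omega),\ldots,\psi_r(\omega)\}$ is formed in any member of a finite covering of the sphere that contains $\omega$. We use only that $0\in Z(\omega)$ and that $Z(\omega)$ has at most $m+1$ points.

\subsection{Energy estimates}
\label{sec:t:energy}

For $\xi\in\C^n$ let $\Phi(t,t',\xi)$ be the matrix that carries $(w,D_tw,\ldots,D_t^{m-1}w)$ from time $t'$ to time $t$ along the solutions of $P(t,D_t,\xi)w=0$. It is entire in $\xi$.

\begin{prop}
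\label{pro:t}
There are $C,M,N$ such that for $t,t'\in[0,\delta]$
\begin{align}
\label{eq:crude}
\|\Phi(t,t',\xi)\|&\leq C(1+|\xi|)^{m-1}e^{M|\xi||t-t'|},&&\xi\in\C^n,\\
\label{eq:poly}
\|\Phi(t,t',\xi)\|&\leq C(1+|\xi|)^{N},&&\xi\in\R^n.
\end{align}
\end{prop}
\begin{proof}
We may assume $h=1/|\xi|\leq\delta$. With $\omega=h\xi$, the vector $U=(|\xi|^{m-1-k}D_t^kw)_{0\leq k<m}$ satisfies
\[
D_tU=h^{-1}A(t,\omega)U+B(t,\xi)U,\qquad \|A\|\leq M,\quad\|B\|\leq C.
\]
Gronwall's lemma gives \eqref{eq:crude}. It also shows that $|U|$ changes by a bounded factor on $[0,h]$.

Now let $\xi$ be real and $h\leq t\leq\delta$. Put
\[
E=\lr{SU,U}+h^2|U|^2,\qquad s=\max\{h,{\rm dist}(t,Z(\omega))\}.
\]
Then $h\leq s\leq t$, and $s^2|U|^2\leq CE$ by \eqref{eq:low}. Since $SA$ is symmetric,
\[
E'=\lr{S_tU,U}+2h\,{\rm Re}\,\lr{iAU,U}+2\,{\rm Re}\,\lr{i(S+h^2)BU,U}.
\]
We have $S\geq 0$ on $[t-s,t+s]\subset[0,2\delta]$, so Lemma \ref{lem:gla} applies to the first term. For the last term we use the Cauchy--Schwarz inequality for the form $S+h^2$. This gives
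\[
|E'|\leq E/s+Cs|U|^2+Ch|U|^2+CE^{1/2}|U|\leq C'E/s.
\]
Moreover
\[
\int_h^{\delta}\frac{dt}{s}\leq\sum_{z\in Z(\omega)}\int_0^1\frac{dt}{\max\{h,|t-z|\}}\leq 2(m+1)(1+\log|\xi|).
\]
So $E$ changes at most by a factor polynomial in $|\xi|$ on $[h,\delta]$. As $h^2|U|^2\leq E\leq C|U|^2$, this proves \eqref{eq:poly}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:t}}

We use the Paley--Wiener--Schwartz theorem in the following standard form (\cite[Theorem 7.3.1]{H} together with the Phragm\'en--Lindel\"of principle). An entire function on $\C^n$ which is $O((1+|\xi|)^ke^{R|\xi|})$, and grows at most polynomially on $\R^n$, is the Fourier transform of a distribution supported in $|x|\leq R$. By Proposition \ref{pro:t}, the entries of the first row of $\Phi(t,t',\cdot)$ are therefore the transforms of distributions $K_j(t,t')$, $0\leq j<m$, supported in $|x|\leq M|t-t'|$. Set
\[
u(t)=\sum_{j<m}K_j(t,0)*u_j.
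\]
If $u_j\in C_0^{\infty}$, then $\hat u$ and all its $t$ derivatives decrease rapidly in $\xi$, uniformly in $t$, by \eqref{eq:poly} and the equation. Hence $u$ is a smooth solution. The same follows for $u_j\in C^{\infty}$, since on a bounded set $u$ depends only on the data on a bounded set.

For uniqueness, let $u$ be a smooth solution with zero data, and let $\chi\in C_0^{\infty}(\R^n)$ equal $1$ for $|x|\leq R$. Duhamel's formula gives
\[
\chi u(t)=i\int_0^tK_{m-1}(t,t')*\big([P,\chi]u(t')\big)\,dt'.
\]
The right side vanishes for $|x|<R-Mt$. Letting $R\to\infty$ we get $u=0$.
\qed

%%%%%%%%%%%%%%%%%%%%
\section{Effectively hyperbolic operators with two independent variables}
\label{sec:x}

For $m=3$ and analytic $p$ the next result is \cite[Theorem 5.1]{N1}.

\begin{theorem}
\label{thm:x}
Let $n=1$. Suppose that near the origin the coefficients of $P$ are $C^{\infty}$ and $p$ is hyperbolic for $t\geq 0$, and that all critical points $(0,0,\tau,1)$ are effectively hyperbolic. Then \eqref{eq:CP} is $C^{\infty}$ well-posed near the origin for $t\geq 0$. More precisely, there are $\delta,\rho,M>0$ such that:
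\begin{itemize}
\item[\rm(i)] for all $u_j\in C^{\infty}(\R)$ there is a solution in $C^{\infty}([0,\delta]\times(-\rho,\rho))$;
\item[\rm(ii)] if $0<T\leq\delta$ and $0<\rho'\leq\rho$, every solution in $C^{\infty}([0,T]\times(-\rho',\rho'))$ with zero data vanishes for $|x|+Mt<\rho'$.
\end{itemize}
\end{theorem}

Multiply $P$ by $i^m$, so that its principal part is $p(t,x,\dif_t,\dif_x)$. Let $P_{\eta}$ be obtained by replacing $p$ with
\[
p^{\eta}=(1+\eta\,\xi\,\dif_{\tau})^{m-1}p.
\]
We regard symbols as polynomials in $\tau$ by setting $\xi=1$. Nuij's lemma \cite{Nu} states that, wherever $p$ has only real roots, the roots of $p^{\eta}$ are real and simple for real $\eta\neq 0$. Factor $p^{\eta}$ as in \eqref{eq:fac}, with $y=(x,\eta)$ and $y_0=0$.

Let $M\geq 1$ exceed the moduli of the roots near $(t,y)=0$. Take $\rho$ small and put $\delta=\rho/M$. Everything below takes place in a neighborhood of the origin that shrinks with $\rho$. We write $\|\cdot\|_{s,T}$ for the norm of $H^s((0,T)\times\R)$, and call a function {\it flat} if it vanishes to infinite order on $t=0$. Constants are independent of $0<\eta\leq\rho$ and $0<T\leq\delta$. The theorem will follow from an a priori estimate.

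\begin{prop}
\label{pro:x}
For every integer $s\geq 0$ there are $s'$ and $C$ such that $\|u\|_{s,T}\leq C\|P_{\eta}u\|_{s',T}$ for all flat $u\in C^{\infty}([0,T]\times\R)$ supported in $|x|\leq 3\rho$.
\end{prop}

\subsection{Separation of the factors}

The curve $t=\psi$ attached to one factor need not be space-like for the others, so the factors must be estimated separately.

Put $f=P_{\eta}u$. We write $X\equiv Y$ if $X-Y=Qu+Q'f$, where $Q,Q'$ are columns of differential operators with coefficients smooth in $(t,x,\eta)$, independent of $u$, and $Q$ has order at most $m-1$. The vector $U^0=(\dif_t^k\dif_x^{m-1-k}u)_{0\leq k<m}$ satisfies $\dif_tU^0\equiv A^0\dif_xU^0$, where $A^0$ is the companion matrix of $p^{\eta}$. By partial fractions, the polynomials
\[
g_{\nu,k}=(\tau-\sigma_{\nu})^k\,p^{\eta}/q^{(\nu)},\qquad 1\leq\nu\leq r,\quad 0\leq k<m_{\nu},
\]
form a basis of the polynomials of degree less than $m$. So $U=(g_{\nu,k}[U^0])$ is obtained from $U^0$ by a smooth invertible matrix. By \eqref{eq:A},
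\[
LU\equiv 0,\qquad L=\dif_t-A\dif_x,\qquad A={\rm diag}\,(A^{(1)},\ldots,A^{(r)}),
\]
where $A^{(\nu)}-\sigma_{\nu}I$ is the companion matrix of $q^{(\nu)}(\tau+\sigma_{\nu})$.

\begin{lem}
\label{lem:dec}
There are smooth matrices $K_j$ and smooth block diagonal matrices $B$, $B_{jl}$ such that $V_0=U$ and $V_{j+1}=\dif_xV_j+K_jU$ satisfy
\begin{equation}
\label{eq:dec}
LV_j\equiv\sum_{1\leq l\leq j}B_{jl}V_l,\qquad B_{jj}=B+jA_x\quad(j\geq 1).
\end{equation}
\end{lem}
\begin{proof}
The congruence holds for $j=0$, with an empty sum. Assume it for $j$. If $X\equiv 0$, then $\dif_xX\equiv R\,\dif_xU$ for some smooth matrix $R$. Also $L(KU)\equiv(KA-AK)\dif_xU$ and $\dif_xV_l\equiv V_{l+1}$. Since $L\dif_x=\dif_xL+A_x\dif_x$, we get
\[
LV_{j+1}\equiv A_xV_{j+1}+\sum_{1\leq l\leq j}\big(B_{jl}V_{l+1}+(\dif_xB_{jl})V_l\big)+(R+K_jA-AK_j)V_1
\]
with $R$ independent of $K_j$. The blocks of $A$ have disjoint spectra, so $K\mapsto KA-AK$ is invertible on the matrices with zero diagonal blocks. Choose $K_j$ so that $R+K_jA-AK_j$ is block diagonal. Finally $B_{j+1,j+1}=B_{jj}+A_x$ for $j\geq 1$, and we set $B=B_{11}-A_x$.
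\end{proof}

\subsection{Energy estimates for one factor}

Fix $\nu$ and take $(t,x+\sigma_{\nu}t)$ as new coordinates, again written $(t,x)$. This leaves $\dif_x$ and the eigenvalues of $F_p$ unchanged, and moves $\sigma_{\nu}$ to $0$. In this subsection $L,B,B_{jl}$ denote the $\nu$-th blocks. Thus $L=\dif_t-A\dif_x$, where $A$ is now the companion matrix of $q=q^{(\nu)}$ in the new coordinates. Let $S$ be the B\'ezout matrix of $q$.

If $(0,0,0,1)$ is a multiple root with $p_t=0$, then $p_x=0$ there by Lemma \ref{lem:mult} and $p_{\xi}=0$ by Euler's identity. By homogeneity $dp$ vanishes along the ray $(0,0,0,\xi)$, $\xi>0$. Hence the $\xi$ column and the $x$ row of $F_p$ vanish, and \eqref{eq:det} holds again. So \eqref{eq:E} is satisfied, and Proposition \ref{pro:key} and Lemma \ref{lem:lag} provide $\psi=\psi(x,\eta)$ with
\begin{equation}
\label{eq:low:x}
S\geq c\,\phi^2I,\qquad\phi=\min\{t,|t-\psi|\}.
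\end{equation}
We take $\rho$ so small that $\delta\leq 1$, $|\psi|\leq 1$, and the roots of $q$ are bounded in modulus by a constant $\kappa\leq 1$ with $\kappa|\psi_x|\leq 1/2$. Put $t_-=0$, $t_+=\max\{0,\psi\}$, and divide $(0,T)\times(-5\rho,5\rho)$ into
\[
\Omega_-=\{t<\psi\},\qquad\Omega_+=\{t>\psi\}.
\]
The lower boundary of $\Omega_{\pm}$ is $t=t_{\pm}$. For $\bv=(v_1,\ldots,v_k)$ with $v_j\in\C^{m_{\nu}}$ define
\[
(\cL\bv)_j=Lv_j-\sum_{1\leq l\leq j}B_{jl}v_l.
\]

\begin{lem}
\label{lem:ene}
There is an integer $N\geq 1$, independent of $k$, with the following property. Let $\bv$ be smooth with bounded derivatives in $\Omega_{\pm}$ and zero for $|x|\geq 4\rho$, and let its derivatives of order at most $N$ vanish on $t=t_{\pm}$. Then, respectively,
\begin{align}
\label{eq:minus}
\|(\psi-t)^{N+1}\bv\|_{L^2(\Omega_-)}&\leq C_k\|\dif_t^N\cL\bv\|_{L^2(\Omega_-)},\\
\label{eq:plus}
\|\bv\|_{L^2(\Omega_+)}&\leq C_k\|\dif_t^N\cL\bv\|_{L^2(\Omega_+)}.
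\end{align}
\end{lem}
\begin{proof}
Let $v=v_j$, $g=(L-B-jA_x)v$, $E=\lr{Sv,v}$ and $G=\lr{SAv,v}$. Then $|G|\leq\kappa E$ by \eqref{eq:S}, $\phi^2|v|^2\leq CE$ by \eqref{eq:low:x}, and
\[
\dif_tE-\dif_xG=\lr{(S_t-(SA)_x)v,v}+2\,{\rm Re}\,\lr{S(Bv+jA_xv+g),v}.
\]
Apply Lemma \ref{lem:gla} with $s=\phi$, in $t$ to $S$, and in $x$ to the nonnegative matrices $S$ and $S+SA$. It bounds the first term by $CE/\phi$. By the Cauchy--Schwarz inequality the terms with $B$ and $g$ are at most $CE/\phi+\phi|g|^2$.

The only nonzero component of $A_xv$ is $-q_x[v]$. By Lemma \ref{lem:mult}, $q_x=0$ wherever $q=q_{\tau}=0$ and $t\geq 0$. Hence, by compactness, $j|q_x|\leq 1+C_j|q_{\tau}|$ at the roots of $q$, uniformly for $0\leq\eta\leq\rho$. Now \eqref{eq:lag} and \eqref{eq:key} give $j|A_xv|\leq C(\phi^{-1}+C_j)E^{1/2}$. Altogether, with a new $C_j$,
\begin{equation}
\label{eq:point}
\dif_tE-\dif_xG\leq(C_0/\phi+C_j)E+\phi|g|^2,
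\end{equation}
where $C_0$ does not depend on $j$.

Fix $N\geq C_0+1$ and use the weight
\[
w=\big((\psi-t)/t\big)^{2N}\ \text{ in }\Omega_-,\qquad w=(t-t_+)^{-2N}=\phi^{-2N}\ \text{ in }\Omega_+.
\]
Since $\kappa|\psi_x|\leq 1/2$, in both cases $w_t+\kappa|w_x|\leq-Nw/\phi$ almost everywhere. Thus
\[
\dif_t(wE)-\dif_x(wG)+wE/\phi\leq C_jwE+w\phi|g|^2.
\]
By the assumption on $\bv$, the functions $wE$ and $wG$, extended by zero outside $\Omega_{\pm}$, are Lipschitz in the strip $0<t<T$ and vanish on $t=0$. Multiply by $e^{-C_jt}$ and integrate. The term on $t=T$ is nonnegative, so
\[
\int_{\Omega_{\pm}}w\phi|v|^2\leq C\int_{\Omega_{\pm}}wE/\phi\leq C'_j\int_{\Omega_{\pm}}w\phi|g|^2.
\]
As $g=(\cL\bv)_j+\sum_{l<j}B_{jl}v_l$, induction on $j$ yields
\[
\int_{\Omega_{\pm}}w\phi|\bv|^2\leq C_k\int_{\Omega_{\pm}}w\phi|\cL\bv|^2.
\]
On the left, $w\phi\geq(\psi-t)^{2N+2}$ in $\Omega_-$ and $w\phi\geq 1$ in $\Omega_+$. On the right, $\dif_t^l\cL\bv=0$ on $t=t_{\pm}$ for $l<N$, so Taylor's formula and the Cauchy--Schwarz inequality give
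\[
w\phi|\cL\bv|^2\leq(t-t_{\pm})^{1-2N}|\cL\bv|^2\leq\int_{t_{\pm}}^t|\dif_t^N\cL\bv(t',x)|^2dt'.
\]
This proves both estimates.
\end{proof}

\subsection{Proof of Proposition \ref{pro:x}}

Take one $N$ for all the factors and fix $k\geq 2N+3$. Put
\[
\cR=\|u\|_{m+2N+1,T}+\|f\|_{s',T},
\]
where $s'$ is large enough, depending on $k$, to cover the derivatives of $f$ that occur below. Fix $\nu$, use the coordinates and notation of the last subsection, and let $v_j$ be the $\nu$-th block of $V_j$. These functions are flat and vanish for $|x|\geq 4\rho$. We extend them by zero to $t<0$. We claim that $\bv=(v_1,\ldots,v_k)$ satisfies
\begin{equation}
\label{eq:claim}
\|\bv\|_{0,T}\leq C\cR.
\end{equation}

{\it Below the curve.} By \eqref{eq:dec} we have $\cL\bv\equiv 0$, so $\|\dif_t^N\cL\bv\|_{0,T}\leq C\cR$. The same holds with $k+2N+3$ in place of $k$. Hence \eqref{eq:minus} gives
\[
\|(\psi-t)^{N+1}v_j\|_{L^2(\Omega_-)}\leq C\cR,\qquad 1\leq j\leq k+2N+3.
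\]
From $\dif_xv_j\equiv v_{j+1}$ and \eqref{eq:dec} it follows by induction on $|\alpha|$ that $\dif^{\alpha}v_j$ is a linear combination, with smooth coefficients, of $v_1,\ldots,v_{j+|\alpha|}$, of derivatives of $u$ of order at most $m-2+|\alpha|$, and of derivatives of $f$. Here $\dif=(\dif_t,\dif_x)$. Therefore
\[
\|(\psi-t)^{N+1}\dif^{\alpha}\bv\|_{L^2(\Omega_-)}\leq C\cR,\qquad|\alpha|\leq 2N+3.
\]
For $0\leq t\leq\min\{\psi,T\}$, Taylor's formula at $t=0$ gives
\[
|\dif^{\alpha}\bv(t,x)|\leq\int_0^t(\psi-t')^{N+1}|\dif_t^{N+2}\dif^{\alpha}\bv(t',x)|\,dt'.
\]
This removes the weight:
\begin{equation}
\label{eq:sup}
\int\sup_{t\leq\min\{\psi,T\}}|\dif^{\alpha}\bv(t,x)|^2dx\leq C\cR^2,\qquad|\alpha|\leq N+1.
\end{equation}

{\it Above the curve.} For those $x$ with $\psi<T$ put
\[
\by(t,x)=\sum_{l=0}^N\frac{(t-\psi)^l}{l!}\,(\dif_t^l\bv)(\psi,x).
\]
This function is smooth and vanishes where $\psi\leq 0$. So the derivatives of $\bv-\by$ of order at most $N$ vanish on $t=t_+$. Both $|\by|$ and $|\dif_t^N\cL\by|$ are bounded by $C\sum_{|\alpha|\leq N+1}|(\dif^{\alpha}\bv)(\psi,x)|$, and by \eqref{eq:sup} their norms in $L^2(\Omega_+)$ are at most $C\cR$. Applying \eqref{eq:plus} to $\bv-\by$ we obtain $\|\bv\|_{L^2(\Omega_+)}\leq C\cR$. With \eqref{eq:sup} this proves \eqref{eq:claim}.

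{\it Conclusion.} Return to the original coordinates and sum over $\nu$. The difference $V_j-\dif_x^jU$ is a combination of the $\dif_x^lU$ with $l<j$, so $\|\dif_x^jU^0\|_{0,T}\leq C\cR$ for $j\leq k$. Put $s=m-1+k$. We have now bounded the derivatives of $u$ of order at most $s$ that contain fewer than $m$ factors $\dif_t$. The equation $P_{\eta}u=f$ bounds the others successively. Since $m+2N+1\leq s-1$,
\[
\|u\|_{s,T}^2\leq C\|u\|_{s-1,T}^2+C\|f\|_{s',T}^2\leq C'\int_0^T\|u\|_{s,t}^2\,dt+C\|f\|_{s',T}^2,
\]
where the last step uses that $u$ is flat. The same inequality holds for every smaller $T$, so Gronwall's lemma applies. As $k$ is arbitrarily large, the proposition follows.
\qed

\subsection{Proof of Theorem \ref{thm:x}}

Let $f\in C^{\infty}([0,T]\times\R)$ be flat and supported in $|x|\leq 2\rho$. For $\eta>0$ the operator $P_{\eta}$ is strictly hyperbolic. By the classical theory of such operators (see \cite[Section 23.2]{H}, \cite{M}), the equation $P_{\eta}u^{\eta}=f$ has a smooth solution with zero Cauchy data, whose support spreads from that of $f$ with speed at most $M$. In particular $u^{\eta}$ is flat and supported in $|x|\leq 3\rho$.

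(i) The equation and the data determine the formal Taylor series of a solution on $t=0$. By Borel's lemma there is a smooth $\tilde u$ with this series, and then $P\tilde u$ is flat. Take $T=\delta$ and $f=-\chi P\tilde u$, where $\chi\in C_0^{\infty}(-2\rho,2\rho)$ equals $1$ for $|x|\leq\rho$. By Proposition \ref{pro:x} the $u^{\eta}$ are bounded in $C^{\infty}$. Along a sequence $\eta\to 0$ they converge to a flat $u^0$ with $Pu^0=f$. Then $\tilde u+u^0$ is the required solution.

(ii) A solution $u$ with zero data is flat. Let $\rho''<\rho'$, choose $\chi\in C_0^{\infty}(-\rho',\rho')$ equal to $1$ for $|x|\leq\rho''$, and take $f=P(\chi u)$. Since $f=0$ for $|x|\leq\rho''$, we have $u^{\eta}=0$ for $|x|+Mt<\rho''$. On the other hand
\[
P_{\eta}(u^{\eta}-\chi u)=(P-P_{\eta})(\chi u)\longrightarrow 0\quad\text{in }C^{\infty},
\]
so $u^{\eta}\to\chi u$ by Proposition \ref{pro:x}. Hence $u=0$ for $|x|+Mt<\rho''$. Let $\rho''\uparrow\rho'$.
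\qed

\end{document}
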